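\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
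\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimh}{\underline{dim}_H}
\DeclareMathOperator{\ldimp}{\underline{dim}_p}

\begin{document}

\title{Optimal thresholds in the conical density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"aenm\"aki, Sahlsten, and Shmerkin showed that a measure of dimension $s>k$ on $\R^d$ gives relative mass more than $\eps$ to all non-symmetric cones of aperture $\alpha$ around $(d-k)$-planes, at a proportion of scales which tends to $(s-k)/(d-k)$ as $\eps\downarrow0$. We determine the error. It is of order $\log(1/\alpha)/\log(1/\eps)$, so the limiting proportion is not attained for any $\eps>0$ when $s<d$. For all but countably many $\alpha$, we identify its leading coefficient in terms of the largest area of a set in which every point has an empty cone. We compute this area up to a constant factor in all dimensions, and exactly in the plane for $\alpha\le1/\sqrt2$.
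\end{abstract}

\maketitle

\section{Introduction}

A measure of dimension larger than $k$ cannot stay close to a $k$-dimensional Lipschitz graph at all small scales. Conical density theorems make this precise: around a typical point, there are many scales at which every cone around a plane of codimension $k$ receives a definite share of the mass. Such a statement involves four quantities, namely the dimension $s$ of the measure, the aperture $\alpha$ of the cones, the share $\eps$ of the mass, and the proportion $p$ of the scales. This article is about the optimal relation between them.

Using the scenery flow, K\"aenm\"aki, Sahlsten, and Shmerkin \cite{KSS} found the best proportion in the limit $\eps\downarrow0$. It is $(s-k)/(d-k)$, and it is realized by measures which alternate between looking like a $k$-plane and looking like Lebesgue measure. Their argument passes to a limit in which the cones are empty, and then invokes rectifiability. It therefore gives no information on how small $\eps$ has to be.

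We show that a positive threshold $\eps$ leads to a different picture. A cone of relative mass $\eps$ constrains the measure only during a window of about $k^{-1}\log(1/\eps)$ logarithmic scales. Within one window the measure lives essentially on a rectifiable set, but this set may wrinkle and gain area, and the gain can be repeated in the next window. The optimal proportion is thus governed by a question about sets: how much area can be packed near a unit $k$-cube, if every point must be the vertex of an empty cone? Since the cone may depend on the point, the answer is much larger than the area of a single Lipschitz graph. In the plane it is $2/\alpha^2$ for small $\alpha$, whereas a graph gives $1/\alpha$.

The results are stated in \S\ref{sec:results}, along with the earlier work on the problem. The facts we need about the scenery flow are collected in \S\ref{sec:scenery}, and the proofs are given in \S\ref{sec:proofs}.

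\section{Background and statement of main results}\label{sec:results}

Throughout, $d\ge2$, $k\in\{1,\ldots,d-1\}$, and $n=d-k$. The letters $c$ and $C$ stand for positive constants which depend only on $d$ and may change from line to line. Open and closed balls are denoted by $B(x,r)$ and $\oB(x,r)$, and $B_1=\oB(0,1)$. The Hausdorff measure $\HH^k$ is normalized to agree with Lebesgue measure $\LL^k$ on $k$-planes. For a Radon measure $\mu$, the local dimensions $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$. Their essential infima are $\ldimh\mu$ and $\ldimp\mu$, respectively.

\subsection{Conical densities}

Let $G(d,n)$ be the space of $n$-dimensional linear subspaces of $\R^d$, and let $\Xi=G(d,n)\times S^{d-1}$. For $\xi=(V,\theta)\in\Xi$ and $\alpha>0$, consider the open cone
\[
 Y(\xi,\alpha)=\{y\in\R^d:\dist(y,V)<\alpha|y|\text{ and }y\cdot\theta<\alpha|y|\}.
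\]
In the notation of \cite{KSS}, the set $B(x,r)\cap(x+Y(\xi,\alpha))$ is $X(x,r,V,\alpha)\setminus H(x,\theta,\alpha)$. For $x\in\spt\mu$, put
\[
 \Theta_\alpha(\mu,x,r)=\inf_{\xi\in\Xi}\frac{\mu(B(x,r)\cap(x+Y(\xi,\alpha)))}{\mu(\oB(x,r))}.
\]
The infimum is attained, by lower semicontinuity. Let $\underline f(\mu,x)$ and $\overline f(\mu,x)$ be the lower and upper limits, as $T\to\infty$, of
\[
 \frac1T\,\LL^1(\{t\in[0,T]:\Theta_\alpha(\mu,x,e^{-t})>\eps\}).
\]

\begin{definition}[Optimal proportion]
We denote by $p(s,\alpha,\eps)$ the largest $p$ such that $\underline f(\mu,x)\ge p$ at $\mu$ almost every $x$, for every Radon measure $\mu$ on $\R^d$ with $\ldimh\mu\ge s$.
\end{definition}

There is a packing version of this number, defined by means of $\overline f$ and $\ldimp$. All the results below hold for both versions.

For Hausdorff measures, conical density theorems go back to Besicovitch \cite{Besicovitch}, Marstrand \cite{Marstrand}, Salli \cite{Salli}, and Mattila \cite{Mattila88}. For general measures with $\ldimh\mu\ge s>k$, Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite[Theorem 4.1]{CKRS} proved that $\limsup_{r\downarrow0}\Theta_\alpha(\mu,x,r)$ is almost everywhere bounded below by a positive constant depending only on $d,k,s,\alpha$. Sahlsten, Shmerkin, and Suomala \cite[Theorem 1.2]{SSS} showed that $p(s,\alpha,\eps)>0$ for small $\eps$. These arguments are effective in principle, but they do not aim at optimal constants. The strongest result we know of is \cite[Theorem 2.3]{KSS}, whose proof gives
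\begin{equation}\label{eq:KSS}
 \lim_{\eps\downarrow0}p(s,\alpha,\eps)=\frac{s-k}{d-k}
\end{equation}
with no rate of convergence. Our first theorem gives the rate, uniformly in the aperture.

\begin{theorem}\label{thm:uniform}
If $k<s\le d$, $0<\alpha\le1$, and $0<\eps<1$, then
\begin{equation}\label{eq:uniform-lower}
 p(s,\alpha,\eps)\ge\frac{s-k}{d-k}-C\,\frac{\log(2/\alpha)}{\log(1/\eps)}.
\end{equation}
If moreover $\eps\le\alpha\le\frac12$, then
\begin{equation}\label{eq:uniform-upper}
 p(s,\alpha,\eps)\le\max\Big\{0,\ \frac{s-k}{d-k}-c(d-s)\frac{\log(1/\alpha)}{\log(1/\eps)}\Big\}.
\end{equation}
\end{theorem}

Thus a threshold which is polynomial in the aperture, $\eps=(\alpha/2)^{C/\eta}$, brings the proportion to within $\eta$ of its limit.

\subsection{Exposed sets and the exact asymptotics}

To identify the leading term of the error, we introduce an extremal problem for sets.

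\begin{definition}[Exposed sets]
A set $E\subset\R^d$ is \emph{$\alpha$-exposed at scales $I\subset(0,\infty)$} if for every $x\in E$ there is $\xi(x)\in\Xi$ such that $y-x\notin Y(\xi(x),\alpha)$ for all $y\in E$ with $|y-x|\in I$. If $I=(0,\infty)$, we say that $E$ is \emph{$\alpha$-exposed}. For $0<\alpha<1$, let
\[
 \Lambda_h(\alpha)=\sup\{\HH^k(E):E\subset[0,1]^k\times[-h,h]^n\text{ is compact and $\alpha$-exposed}\}
\]
and $\Lambda(\alpha)=\lim_{h\downarrow0}\Lambda_h(\alpha)$.
\end{definition}

The function $\Lambda$ is non-increasing. Hence its one-sided limits $\Lambda(\alpha+)\le\Lambda(\alpha-)$ exist, and they agree outside a countable set.

\begin{theorem}\label{thm:asymptotic}
Let $k<s<d$ and $0<\alpha<1$. If $\Lambda$ is continuous at $\alpha$, then, as $\eps\downarrow0$,
\begin{equation}\label{eq:asymptotic}
 p(s,\alpha,\eps)=\frac{s-k}{d-k}-\frac{k(d-s)}{(d-k)^2}\cdot\frac{\log\Lambda(\alpha)+o(1)}{\log(1/\eps)}.
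\end{equation}
For an arbitrary $\alpha$, the inequality $\ge$ holds with $\Lambda(\alpha-)$ in place of $\Lambda(\alpha)$, and the inequality $\le$ holds with $\Lambda(\alpha+)$.
\end{theorem}

The size of $\Lambda$ is described by the exponent
\[
 \gamma=(k+1)(d-k)-1+\min\{k,d-k\}.
\]

\begin{theorem}\label{thm:Lambda}
For all $0<\alpha<1$ we have $\Lambda(\alpha)\ge1/\alpha$ and
\[
 c\alpha^{-\gamma}\le\Lambda(\alpha)\le C\alpha^{-\gamma}.
\]
If $d=2$ and $0<\alpha\le1/\sqrt2$, then $\Lambda(\alpha)=2/\alpha^2$.
\end{theorem}

In the plane we thus obtain, for all $1<s<2$ and $0<\alpha<1/\sqrt2$, the explicit formula
\[
 p(s,\alpha,\eps)=s-1-(2-s)\,\frac{\log(2/\alpha^2)+o(1)}{\log(1/\eps)}.
\]
We also find the behaviour of the best constant in \cite[Theorem 4.1]{CKRS} near the critical dimension.

\begin{corollary}\label{cor:constant}
Let $\eps_*(s,\alpha)$ be the largest number such that $\limsup_{r\downarrow0}\Theta_\alpha(\mu,x,r)\ge\eps_*(s,\alpha)$ at $\mu$ almost every $x$ whenever $\ldimh\mu\ge s$. Then $\eps_*(s,\alpha)\ge(\alpha/2)^{C/(s-k)}$ for all $k<s\le d$. If $\Lambda$ is continuous at $\alpha$, then
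\[
 \lim_{s\downarrow k}\eps_*(s,\alpha)^{s-k}=\Lambda(\alpha)^{-k}.
\]
\end{corollary}

\begin{remark}
(1) As printed, \cite[Theorem 2.3]{KSS} asserts that $p(s,\alpha,\eps)\ge(s-k)/(d-k)$ for some $\eps>0$. Its proof, in \cite[Proposition 4.3]{KSS}, fixes $p<(s-k)/(d-k)$ and produces an $\eps$ depending on $p$, which yields \eqref{eq:KSS}. The distinction matters. Since $\Lambda(\alpha+)\ge1/\alpha$ and $p$ is monotone in $\eps$, Theorem \ref{thm:asymptotic} shows that $p(s,\alpha,\eps)<(s-k)/(d-k)$ for \emph{every} $\eps>0$ when $k<s<d$ and $\alpha<1$.

(2) We do not know whether $\Lambda$ is always continuous, nor its exact value when $d\ge3$. When $\eps$ is a fixed power of $\alpha$ and $\alpha\downarrow0$, we obtain only the bounds of Theorem \ref{thm:uniform} and not an asymptotic formula.
\end{remark}

\section{The scenery flow and fractal distributions}\label{sec:scenery}

The theory summarized here is due to Hochman \cite{Hochman}, with additions from \cite{KSS2}. We follow the formulation of \cite[\S3]{KSS}.

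Let $\cM_1$ be the space of Borel probability measures on $B_1$, with the weak topology. For a Radon measure $\mu$ and $x\in\spt\mu$, define $\mu_{x,t}\in\cM_1$ by $\mu_{x,t}(A)=\mu(x+e^{-t}A)/\mu(\oB(x,e^{-t}))$ for $A\subset B_1$. The \emph{scenery flow} is given by $S_t\nu=\nu_{0,t}$. The weak accumulation points of
\[
 \langle\mu\rangle_{x,T}=\frac1T\int_0^T\delta_{\mu_{x,t}}\,\mathrm{d}t
\]
as $T\to\infty$ are the \emph{tangent distributions} of $\mu$ at $x$, and they form the set $\TD(\mu,x)$. A \emph{fractal distribution} is an $S_t$ invariant probability measure $P$ on $\cM_1$ which has the quasi-Palm property. We use this property only through the following consequence \cite[Lemma 3.23]{KSS}: if $P(\cA)=1$, then for $P$ almost every $\nu$ and $\nu$ almost every $x$ there is $t$ with $\oB(x,e^{-t})\subset B_1$ and $\nu_{x,t}\in\cA$.

\begin{theorem}\label{thm:FD}
\begin{enumerate}
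\item If $P$ is a fractal distribution, then $P$ almost every $\nu$ is exact-dimensional, and we set $\dim P=\int\dim\nu\,\mathrm{d}P(\nu)$. The ergodic components of $P$ are fractal distributions. If $P$ is ergodic, then $\dim\nu=\dim P$ for $P$ almost every $\nu$.
\item For every Radon measure $\mu$ and $\mu$ almost every $x$, all $P\in\TD(\mu,x)$ are fractal distributions. The infimum and the supremum of their dimensions are $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$.
\item Convex combinations of fractal distributions are fractal distributions, and so is the point mass $P_{\LL}$ at normalized Lebesgue measure on $B_1$. For every fractal distribution $P$ there is a Radon measure $\mu$ such that $\TD(\mu,x)=\{P\}$ at $\mu$ almost every $x$.
\end{enumerate}
\end{theorem}

For (1) and (2), see \cite[Theorems 1.3 and 1.7, Lemma 1.18, and Proposition 1.19]{Hochman} and \cite[Theorem 3.21]{KSS}. For (3), see \cite[Lemma 3.9]{KSS} and \cite[Theorem C]{KSS2}.

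We record two consequences of the definitions. First, for a given $\nu$, the measure $S_t\nu$ charges $\partial B_1$ for only countably many $t$. By invariance, $\nu(\partial B_1)=0$ for $P$ almost every $\nu$. Second, if $P$ is ergodic and $\cA$ is a Borel set, then Birkhoff's theorem and the quasi-Palm property give
\begin{equation}\label{eq:birkhoff}
 \lim_{T\to\infty}\langle\mu\rangle_{x,T}(\cA)=P(\cA)\quad\text{for $P$ almost every $\mu$ and $\mu$ almost every $x$.}
\end{equation}

The link to conical densities is provided by the sets
\[
 \cA(\alpha,\eps)=\{\nu\in\cM_1:\nu(B(0,1)\cap Y(\xi,\alpha))\le\eps\text{ for some }\xi\in\Xi\}.
\]
They are closed \cite[Lemma 4.2]{KSS}, and $\mu_{x,t}\in\cA(\alpha,\eps)$ if and only if $\Theta_\alpha(\mu,x,e^{-t})\le\eps$.

\section{Proofs of the results}\label{sec:proofs}

\subsection{General strategy behind the proofs}

We write $L=\log(1/\eps)$. The argument has four steps.
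\begin{enumerate}
\item We estimate the covering numbers of sets which are exposed in a window of scales. Covering by thin plates instead of balls lets us pass through consecutive windows without losing a constant factor in each.
\item We show that, outside a set of small measure, the points with a light cone at a given scale form a set which is exposed in a window of length almost $L/k$. Counting the possible arrangements of windows gives the lower bounds for $p$.
\item Conversely, we iterate an exposed set once per window to build a self-similar measure which has a light cone at every point and scale. Mixing it with Lebesgue measure gives the upper bounds.
\item We evaluate $\Lambda$ by means of iterated zigzags and, in the plane, a Crofton-type inequality.
\end{enumerate}

We equip $\Xi$ with the metric $\max\{\|\proj_V-\proj_{V'}\|,|\theta-\theta'|\}$. If $0<\eta<1$, then
\begin{equation}\label{eq:stable}
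 y\in Y(\xi,\beta),\quad|y'-y|\le\eta|y|,\quad\dist(\xi,\xi')\le\eta\quad\Longrightarrow\quad y'\in Y(\xi',\beta+3\eta).
\end{equation}
If $x$ and $y$ are distinct points of a set, we call $y-x$ a \emph{chord from $x$}.

\subsection{Covering exposed sets}

The first lemma is a quantitative form of the rectifiability criterion \cite[Lemma 15.13]{Mattila95}. The symmetry argument which handles non-symmetric cones is from \cite{FKS} and \cite[Lemma 4.1]{KSS}. A discrete planar version appears in \cite[\S4]{Shmerkin}.

\begin{lemma}\label{lem:crude}
Let $0<\beta\le1$ and $0<\rho\le r$. If $\diam E\le r$ and $E$ is $\beta$-exposed at scales $[\rho,r]$, then $E$ can be covered by $C\beta^{-\gamma}(r/\rho)^k$ sets of diameter at most $\rho$. If $E$ is $\beta$-exposed, then it lies on finitely many $k$-dimensional Lipschitz graphs and $\HH^k(E)\le C\beta^{-\gamma}r^k$.
\end{lemma}

\begin{proof}
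Take a $\beta/4$-net of planes $V_0\in G(d,n)$ and, for each $V_0$, a $\beta/4$-net of unit vectors $\theta_0\in V_0$. At most $C\beta^{-kn-(n-1)}$ pairs $(V_0,\theta_0)$ are needed. Given $\xi=(V,\theta)$, choose $V_0$ within $\beta/4$ of $V$, write $\proj_{V_0}\theta=|\proj_{V_0}\theta|\,\theta'$ with a unit vector $\theta'\in V_0$, and choose $\theta_0$ within $\beta/4$ of $\theta'$. Then
\[
 \{y:\dist(y,V_0)<\tfrac\beta4|y|\text{ and }y\cdot\theta_0\le0\}\subset Y(\xi,\beta).
\]
Divide $E$ into classes according to the pair assigned to $\xi(x)$. If $x,y$ are in the same class, then one of $\pm(y-x)$ has non-positive inner product with $\theta_0$. Therefore
\begin{equation}\label{eq:graph}
 |\proj_{V_0^\perp}(y-x)|\ge\tfrac\beta4|y-x|\qquad\text{whenever }|y-x|\ge\rho.
\end{equation}
Consider a maximal $\rho$-separated subset of a class. Its projection is $\beta\rho/4$-separated, so it has at most $C\beta^{-k}(r/\rho)^k$ points. Moreover, its points above a given cube of side $\rho$ in $V_0^\perp$ lie in a box with $k$ sides $\rho$ and $n$ sides $C\rho/\beta$. Hence it also has at most $C\beta^{-n}(r/\rho)^k$ points. As $\gamma=kn+(n-1)+\min\{k,n\}$, the first claim follows. The second follows from the first and \eqref{eq:graph} by letting $\rho\downarrow0$.
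\end{proof}

For $0<h<1$, an \emph{$h$-plate of side $r$} is an isometric copy of $[0,r]^k\times[-hr,hr]^n$. Its \emph{area} is $r^k$. We will use the fact that
\begin{equation}\label{eq:plates}
\parbox{0.85\textwidth}{for every $\eta>0$, a compact $\beta$-exposed set $F$ is covered by the interiors of finitely many $h$-plates, of side at most $1$ and of total area at most $\HH^k(F)+\eta$.}
\end{equation}
Indeed, by Lemma \ref{lem:crude} and \cite[3.2.29]{Federer}, $F$ is the disjoint union of an $\HH^k$ null set and countably many Borel sets, each lying on the graph of an $h/(2\sqrt k)$-Lipschitz map over a $k$-plane. The null set can be covered by plates of arbitrarily small total area. For each of the other pieces, cover its projection efficiently by small open cubes, and note that the graph above such a cube lies in the interior of a plate of the same side. Compactness gives a finite subcover.

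\begin{lemma}\label{lem:sharp}
Let $0<\beta_0<\beta<1$ and $\lambda>\Lambda(\beta_0)$. There are $0<h<1$ and $M\ge1$ with the following property. If $0<M\rho\le r$ and a subset $E$ of an $h$-plate of side $r$ is $\beta$-exposed at scales $[\rho,\infty)$, then $E$ can be covered by $h$-plates with sides in $[\rho,M\rho]$ and total area at most $\lambda r^k$.
\end{lemma}

\begin{proof}
Fix $h<\frac12$ with $\Lambda_{2h}(\beta_0)<\lambda$. In this proof $K$ denotes constants depending only on $d,\beta,h$. Let $N\ge1/h$ be a large integer, and let $0<\eta\le1/N$ be small in terms of $N$ and $\beta-\beta_0$.

For a non-empty set $\hat A\subset[0,1]^d\times\Xi$, let $A$ be its projection to $[0,1]^d$. Call $\hat A$ \emph{$\delta$-admissible} if $y-x\notin Y(\xi,\beta)$ whenever $(x,\xi)\in\hat A$, $y\in A$, and $|y-x|\ge\delta$. We claim that there is $0<\delta\le1/N$ such that every $\delta$-admissible $\hat A$ is within Hausdorff distance $\eta$ of a compact $0$-admissible set $\hat F$, for which $A$ can be covered by $h$-plates with sides in $[\delta,1]$ and total area at most $\HH^k(F)+\eta$.

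If not, take counterexamples $\hat A_i$ with $\delta_i\to0$. Along a subsequence, their closures converge to a compact set $\hat F$. This set is $0$-admissible, because the condition $y\in Y(\xi,\beta)$ is open in $(y,\xi)$. The cover of $F$ given by \eqref{eq:plates} then covers $A_i$ for all large $i$, which is a contradiction.

Put $M=1/\delta$ and $\ell=M\rho$. By Lemma \ref{lem:crude}, $E$ meets at most $K(Nr/\ell)^k$ cubes of the grid of mesh $\ell/N$. Index the grid by $\Z^d$. For some $a$, at most a fraction $d/N$ of these cubes have an index coordinate congruent to $a$ modulo $N+1$. We cover each such cube by a plate of side $\ell/(hN)\in[\rho,\ell]$. These plates have total area at most $Kr^k/N$.

The rest of $E$ lies in at most $K(r/\ell)^k$ cubes $Q$ of side $\ell$ which meet $E$ and have mutual distances at least $\ell/N\ge\rho$. Apply the claim, after rescaling, to each of the sets $\{(x,\xi(x)):x\in E\cap Q\}$. We obtain compact sets $F_Q\subset Q$, and a cover of the rest of $E$ by plates with sides in $[\rho,\ell]$ and total area at most $\HH^k(F)+K\eta r^k$, where $F=\bigcup_QF_Q$.

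The set $F$ is $\beta_0$-exposed. Indeed, chords within one $F_Q$ are controlled by admissibility. A chord between two different sets $F_Q$ has length at least $\ell/N$ and is within $2\eta\ell$ of a chord of $E$, so it is controlled by \eqref{eq:stable} once $\eta$ is small. Furthermore, $F$ lies within $\eta r$ of $E$, and hence in a $2h$-plate of side $(1+2\eta)r$. Altogether, the area of our cover is at most
\[
 \big((1+2\eta)^k\Lambda_{2h}(\beta_0)+K\eta+K/N\big)r^k,
\]
which is less than $\lambda r^k$ when $N$ is large.
\end{proof}

\begin{lemma}\label{lem:run}
Let $0<\beta<1$, and let $m$ and $u<v$ be integers. Suppose that $\diam E\le e^{-u}$ and that $E$ is $\beta$-exposed at scales $[e^{-j-m},e^{-j}]$ for each integer $j\in[u,v)$. If $m>2m_0$, then $E$ can be covered by
\[
 K\exp\Big(\Big(k+\frac{\log\lambda}{m-m_0}\Big)(v-u)\Big)
\]
sets of diameter at most $e^{-v}$. Here we may take either
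\begin{itemize}
\item[(a)] $\lambda=K=C\beta^{-\gamma}$ and $m_0=0$, or
\item[(b)] any $\lambda>\Lambda(\beta-)$, with $K\ge1$ and $m_0\ge0$ depending only on $d,\beta,\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lem:crude} $\lceil(v-u)/m\rceil$ times.

For (b), take $h$ and $M$ from Lemma \ref{lem:sharp}, and an integer $m_0$ with $e^{m_0}\ge2\sqrt dM$. Say that an $h$-plate has \emph{level} $j$ if its side lies in $[e^{-j-m_0},Me^{-j-m_0}]$. Its diameter is then at most $e^{-j}$. If $j\in[u,v)$, then Lemma \ref{lem:sharp} with $\rho=e^{-j-m}$ covers the part of $E$ in a plate of level $j$ by plates of level $j+m-m_0$, and multiplies the area by at most $\lambda$.

Start with a cover of $E$ by boundedly many plates of level $u$, and repeat this step $I=\lfloor(v-u)/(m-m_0)\rfloor$ times. Comparing areas, we end with at most $K\lambda^Ie^{k(j-u)}$ plates of level $j=u+I(m-m_0)$. Since $0\le v-j<m$, one application of Lemma \ref{lem:crude} finishes the proof.
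\end{proof}

\subsection{Lower bounds for the proportion}

\begin{proposition}\label{prop:dimension}
Every fractal distribution $P$ satisfies
\begin{equation}\label{eq:dimP}
 \dim P\le d-(n-\delta)P(\cA(\alpha,\eps))+CL^{-2}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $0<\alpha\le1$, $L\ge C_0\log(2/\alpha)$, and $\delta=C\log(2/\alpha)/L\le\frac12$, where $C_0$ is a large constant depending only on $d$.
\item[(b)] $0<\alpha<1$, $\lambda_1>\Lambda(\alpha-)$, $L$ is large in terms of $d,\alpha,\lambda_1$, and $\delta=(k\log\lambda_1)/L$.
\end{itemize}
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:dimP} are affine in $P$, so we may assume that $P$ is ergodic. Put $q=P(\cA(\alpha,\eps))$. Fix $\mu\in\cM_1$ of exact dimension $\dim P$ for which \eqref{eq:birkhoff} holds with $\cA=\cA(\alpha,\eps)$. Call a time $t$ \emph{light for $x$} if $\Theta_\alpha(\mu,x,e^{-t})\le\eps$.

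\emph{Step 1: parameters.} In case (a), let $\beta=\alpha/2$ and take $\lambda,K,m_0$ from Lemma \ref{lem:run}(a). In case (b), choose $\beta<\alpha$ and $\lambda$ with $\Lambda(\beta-)<\lambda<\lambda_1$, and take $K,m_0$ from Lemma \ref{lem:run}(b). With a large constant $C_1=C_1(d)$, put
\[
 \eta=(\alpha-\beta)/3,\qquad K_1=C_1K,\qquad b=\lceil2\log(K_1L^4)\rceil,
\]
and let $m$ be the largest integer for which
\begin{equation}\label{eq:m}
 C_1\beta^{-\gamma}\eta^{-d}e^{db+km}\eps\le L^{-4}.
\end{equation}
In case (a), both $b$ and $L-km$ are at most $C(\log(2/\alpha)+\log L)$. In case (b), both are $O(\log L)$. Under our assumptions we therefore have, in either case,
\[
 b+1\le L,\qquad m>2m_0,\qquad\frac{\log\lambda}{m-m_0}\le\delta\le\frac12.
\]

\emph{Step 2: light cones give exposed sets.} For an integer $j\ge0$, let $G_{j,-1}$ be the set of $x\in\spt\mu$ which have a light time in $[j-b-2,j-1)$. For $0\le i\le m$, let
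\[
 G_{j,i}=\{y\in G_{j,-1}:\mu(\oB(y,\eta e^{-j-i}))>\eps\mu(\oB(y,e^{b+3-j}))\}.
\]
We claim that $G_{j,i}$ is $\beta$-exposed at scales $[e^{-j-i},e^{-j}]$. Given $x\in G_{j,i}$, take such a light time $t$ and a minimizer $\xi$ in the definition of $\Theta_\alpha(\mu,x,e^{-t})$. Suppose that $y\in G_{j,i}$, $e^{-j-i}\le|y-x|\le e^{-j}$, and $y-x\in Y(\xi,\beta)$. By \eqref{eq:stable}, the ball $\oB(y,\eta e^{-j-i})$ lies in $B(x,e^{-t})\cap(x+Y(\xi,\alpha))$. Its mass is thus at most $\eps\mu(\oB(x,e^{b+2-j}))\le\eps\mu(\oB(y,e^{b+3-j}))$. This contradicts $y\in G_{j,i}$ and proves the claim.

Next, divide $\R^d$ into cubes $Q$ of diameter $e^{-j}$, and let $Q^*$ be the closed $e^{b+3-j}$-neighbourhood of $Q$. For $0\le i\le m$, the set $Q\cap G_{j,i-1}$ can be covered by $C\beta^{-\gamma}\eta^{-d}e^{ki}$ closed sets of diameter at most $\eta e^{-j-i}$. This is trivial for $i=0$, and for $i\ge1$ it follows from the claim and Lemma \ref{lem:crude}. If one of these sets meets $Q\cap G_{j,i-1}\setminus G_{j,i}$, then its mass is at most $\eps\mu(Q^*)$. The sets $Q^*$ have overlap at most $Ce^{db}$. Summing over $Q$ and $i$, and using \eqref{eq:m}, we find a Borel set $Z_j$ with
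\begin{equation}\label{eq:Z}
 G_{j,-1}\setminus G_{j,m}\subset Z_j\qquad\text{and}\qquad\mu(Z_j)\le L^{-4}.
\end{equation}

\emph{Step 3: itineraries.} Let $N$ be large. For $x\in\spt\mu$, define subsets of $\{0,\ldots,N-1\}$ by
\begin{align*}
 J_0(x)&=\{j:x\text{ has a light time in }[j-2,j-1)\},\\
 J_1(x)&=\{j:j-i\in J_0(x)\text{ for some }0\le i\le b\},\\
 J(x)&=\{j\in J_1(x):x\notin Z_j\}.
\end{align*}
If $j\in J(x)$, then $x\in G_{j,m}$. Write $R(J)$ for the number of \emph{runs} of a set $J$, that is, of its maximal blocks of consecutive integers. Every run of $J_1(x)$, except possibly the last, ends with $b$ elements outside $J_0(x)$. Hence $|J_1(x)|\ge|J_0(x)|+b(R(J_1(x))-1)$. Deleting an element increases the number of runs by at most one. With $z(x)=\#\{j<N:x\in Z_j\}$, we get
\[
 |J(x)|-bR(J(x))\ge|J_0(x)|-b-(b+1)z(x).
\]

Fix $\tau>0$. By \eqref{eq:Z} and Markov's inequality, $z(x)\le2L^{-4}N$ on a set of measure at least $\frac12$. By \eqref{eq:birkhoff}, $|J_0(x)|\ge(q-\tau)N$ on a set whose measure tends to $1$. Thus, for all large $N$, there is a set $A_N$ with $\mu(A_N)\ge\frac13$ on which
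\begin{equation}\label{eq:AN}
 |J(x)|-bR(J(x))\ge q'N\qquad\text{and}\qquad\mu(\oB(x,e^{-N}))\le e^{-(\dim P-\tau)N},
\end{equation}
where $q'=q-2\tau-2L^{-3}$.

\emph{Step 4: counting.} Fix $J$. We cover the set $\{x:J(x)=J\}\subset B_1$ by passing through the scales from $1$ to $e^{-N}$. On each run of $J$ we use Lemma \ref{lem:run}. On each gap $[u,v)$ we use the trivial factor $Ce^{d(v-u)}$. With $a=n-\delta\ge\frac12$, this gives a cover by at most
\[
 K_1^{R(J)+1}e^{dN-a|J|}
\]
sets of diameter at most $e^{-N}$. There are $\binom{N+1}{2R}$ sets $J$ with $R$ runs, and $K_1e^{-ab}\le L^{-4}$ by the choice of $b$. By the first inequality in \eqref{eq:AN}, the set $A_N$ is therefore covered by at most
\[
 K_1e^{(d-aq')N}\sum_{R\ge0}\binom{N+1}{2R}L^{-4R}\le K_1e^{(d-aq')N}(1+L^{-2})^{N+1}
\]
sets of diameter at most $e^{-N}$. By the second inequality, each of them which meets $A_N$ has mass at most $e^{-(\dim P-\tau)N}$. Letting $N\to\infty$ gives $\dim P-\tau\le d-aq'+L^{-2}$, and letting $\tau\downarrow0$ gives \eqref{eq:dimP}.
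\end{proof}

Let now $\mu$ be any Radon measure, and let $x$ be a point as in Theorem \ref{thm:FD}(2). Since $\cA(\alpha,\eps)$ is closed, some $P\in\TD(\mu,x)$ gives it mass at least $1-\underline f(\mu,x)$, and every $P\in\TD(\mu,x)$ gives it mass at least $1-\overline f(\mu,x)$. In both cases of Proposition \ref{prop:dimension}, it follows that
\begin{align*}
 \ldimloc(\mu,x)&\le d-(n-\delta)(1-\underline f(\mu,x))+CL^{-2},\\
 \udimloc(\mu,x)&\le d-(n-\delta)(1-\overline f(\mu,x))+CL^{-2}.
\end{align*}
Consequently, both versions of the optimal proportion satisfy
\begin{equation}\label{eq:p-lower}
 p(s,\alpha,\eps)\ge1-\frac{d-s+CL^{-2}}{n-\delta}\ge\frac{s-k}{n}-\frac{(d-s)\delta}{n^2}-C(\delta^2+L^{-2}).
\end{equation}

\subsection{Upper bounds for the proportion}

A \emph{tile} is a closed $k$-dimensional cube in $\R^d$. We identify $\Z^k$ with $\Z^k\times\{0\}\subset\R^d$.

\begin{definition}[Patterns]
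A \emph{$(\beta,\rho)$-pattern} is a family of tiles $T_1,\ldots,T_N\subset[0,1]^k\times[-1,1]^n$ with a common side $\ell\in[\rho,1]$, such that the translates $T_i+w$, $w\in\Z^k$, have mutual distances at least $\rho$ and their union is $\beta$-exposed. Its \emph{area} is $N\ell^k$.
\end{definition}

\begin{proposition}\label{prop:example}
Let $0<\alpha<\beta\le1$ and $0<\eps<1$, and suppose that there is a $(\beta,\rho)$-pattern of area $\lambda>1$. Then there is a self-similar measure $\mu_0$ of exact dimension
\begin{equation}\label{eq:sigma}
 \sigma\ge k+\frac{k\log\lambda}{L+k\log\big(C/((\beta-\alpha)\rho^2)\big)}
\end{equation}
such that $\Theta_\alpha(\mu_0,x,r)\le\eps$ for all $x\in\spt\mu_0$ and $r>0$. Moreover, for all $k<s\le d$,
\begin{equation}\label{eq:p-upper}
 p(s,\alpha,\eps)\le\max\Big\{0,\ \frac{s-k}{n}-\frac{(d-s)(\sigma-k)}{n^2}\Big\}.
\end{equation}
\end{proposition}

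\begin{proof}
Put $\alpha'=(\alpha+\beta)/2$ and $R=\lceil C_2\eps^{-1/k}/((\beta-\alpha)\rho)\rceil$, where $C_2=C_2(d)$ is large. Consider the $NR^k$ tiles $R^{-1}(T_i+w)$, $w\in\{0,\ldots,R-1\}^k$. For each of them, choose a similarity $\varphi_a$ of $\R^d$, of ratio $\tau=\ell/R$, which maps $T_0=[0,1]^k\times\{0\}$ onto it. Let $F$ be the attractor, and let $\mu_0$ be the self-similar measure with equal weights.

The closed $2\sqrt n/R$-neighbourhood of $T_0$ is mapped into itself by each $\varphi_a$, so it contains $F$. Hence $F_a=\varphi_a(F)$ lies within $C\tau/R$ of the tile $\varphi_a(T_0)$, and the sets $F_a$ have mutual distances larger than $\rho/(2R)$. It follows that $\mu_0$ is Ahlfors regular of dimension
\[
 \sigma=\frac{\log(NR^k)}{\log(R/\ell)}=k+\frac{\log\lambda}{\log(R/\ell)},
\]
which gives \eqref{eq:sigma}. We have $\mu_0(F_a)=\tau^\sigma$. To each of the $R^k$ subcubes of $T_0$ of side $1/R$ correspond $N$ sets $F_a$, which lie within $C/R$ of it and have total mass $R^{-k}$. Thus, for $x\in F$ and $u\ge C/R$,
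\begin{equation}\label{eq:balls}
 c\min\{u,1\}^k\le\mu_0(\oB(x,u))\le Cu^k.
\end{equation}

We show that $\Theta_{\alpha'}(\mu_0,x,r)\le\eps/2$ for $x\in F_a$ and $r>0$. If $r<\rho/(2R)$, then $\oB(x,r)$ meets no other piece, and we may replace $(x,r)$ by $(\varphi_a^{-1}x,r/\tau)$. So we may assume that $r\ge\rho/(2R)$. By \eqref{eq:balls},
\[
 \mu_0(\oB(x,r))\ge\tau^\sigma\mu_0(\oB(\varphi_a^{-1}x,\rho/2))\ge c\tau^\sigma\rho^k.
\]
Let $x'$ be the point of $\varphi_a(T_0)$ nearest to $x$, and let $\xi=\xi(x')$ be given by the exposedness of the union of the tiles. Every chord of $F$ from $x$ is within $C\tau/R$ of a vector outside $Y(\xi,\beta)$. By \eqref{eq:stable},
\[
 F\cap(x+Y(\xi,\alpha'))\subset\oB(x,\tau u),\qquad\text{where }u=\frac{C}{(\beta-\alpha)R}.
\]
This ball meets only the piece $F_a$, so its mass is at most $C\tau^\sigma u^k$. Hence $\Theta_{\alpha'}(\mu_0,x,r)\le C(u/\rho)^k\le\eps/2$ by the choice of $R$.

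If $s\le\sigma$, then $\mu_0$ shows that $p(s,\alpha,\eps)=0$. For $s>\sigma$, we mix with Lebesgue measure as in \cite[Proposition 4.4]{KSS}. Let $Q$ be a tangent distribution of $\mu_0$ at a typical point. It is a fractal distribution with $\dim Q=\sigma$ and $Q(\cA(\alpha',\eps/2))=1$. Furthermore, $Q$ almost every measure gives no mass to $\partial B_1$ and, by the Ahlfors regularity of $\mu_0$, no mass to the origin. Since $\overline{Y(\xi,\alpha)}\subset Y(\xi,\alpha')\cup\{0\}$, the open set
\[
 \cU=\{\nu\in\cM_1:\nu(\overline{Y(\xi,\alpha)})<\eps\text{ for some }\xi\in\Xi\}
\]
has $Q(\cU)=1$. Put $p_0=(s-\sigma)/(d-\sigma)$, and let $\mu$ be the measure given by Theorem \ref{thm:FD}(3) for $P=p_0P_{\LL}+(1-p_0)Q$. Then $\mu$ has exact dimension $s$, and at $\mu$ almost every $x$ we have $\liminf_{T\to\infty}\langle\mu\rangle_{x,T}(\cU)\ge P(\cU)\ge1-p_0$. Hence
\[
 \overline f(\mu,x)\le p_0=\frac{s-k}{n}-\frac{(d-s)(\sigma-k)}{n(d-\sigma)},
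\]
which implies \eqref{eq:p-upper} for both versions of $p$.
\end{proof}

The next lemma shows that patterns are as efficient as general exposed sets.

\begin{lemma}\label{lem:pattern}
If $0<\beta<\beta_1<1$ and $\lambda<\Lambda(\beta_1)$, then for some $\rho>0$ there is a $(\beta,\rho)$-pattern of area larger than $\lambda$.
\end{lemma}

\begin{proof}
Let $\eta=(\beta_1-\beta)/4$, $W=\R^k\times\{0\}$, and $\lambda<\lambda'<\Lambda(\beta_1)$. For a small $h$, take a compact $\beta_1$-exposed set $E\subset[0,1]^k\times[-h,h]^n$ with $\HH^k(E)>\lambda'$.

We first discard the points whose cone meets $W$ substantially. Let $E'$ be the compact set of $x\in E$ for which one can choose $\xi(x)=(V,\theta)$ so that $\dist(w,V)\le\beta_1-\eta$ for some unit vector $w\in W$. For such $V$ and $w$, the plane $V'=\R w\oplus(V\cap w^\perp)$ satisfies $\|\proj_V-\proj_{V'}\|=\dist(w,V)$. Hence $Y((V',\theta),\eta)\subset Y(\xi(x),\beta_1)$, and $E'$ is $\eta$-exposed by means of planes which meet $W$ non-trivially. Repeat the proof of Lemma \ref{lem:crude} with the net chosen among such planes. It divides $E'$ into a number of classes depending only on $d$ and $\eta$, on each of which a projection $\proj_{V_0^\perp}$ with $V_0\cap W\ne\{0\}$ has a $4/\eta$-Lipschitz inverse. As $\proj_{V_0^\perp}W$ has dimension at most $k-1$, the projection of $E$ has $\HH^k$ measure at most $Ch$. Thus $\HH^k(E')\le Kh$, with $K$ independent of $h$.

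Take a compact subset of $E\setminus E'$ of nearly full measure, and shrink it by the factor $1-\sqrt h$ about the centre of the box. If $h$ is small, we get a compact set $E_1\subset(0,1)^k\times(-1,1)^n$ with $\HH^k(E_1)>\lambda$. Chords between different $\Z^k$-translates of $E_1$ make an angle at most $C\sqrt h$ with $W$, while $Y(\xi(x),\beta_1-\eta)\cap W=\emptyset$ for $x\notin E'$. Therefore $F=E_1+\Z^k$ is $(\beta+2\eta)$-exposed if $h$ is small.

It remains to flatten $E_1$. By \eqref{eq:stable}, it is covered by finitely many of the compact sets
\[
 E_\xi=\{x\in E_1:F\cap(x+Y(\xi,\beta+\eta))=\emptyset\}.
\]
Fix $\lambda<\lambda''<\HH^k(E_1)$ and a small $\tau>0$. By rectifiability, there are finitely many disjoint compact sets $A_i\subset E_{\xi_i}$ of positive measure, with $\sum_i\HH^k(A_i)>\lambda''$, such that $A_i$ lies on the graph of a $\tau^2$-Lipschitz map over a linear $k$-plane $W_i$. The projection of $A_i$ to $W_i$ has positive measure, so its difference set contains a neighbourhood of the origin. Hence every direction in $W_i$ is within $\tau^2$ of the direction of a chord of $A_i$.

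Divide $W_i$ into cubes of a small side $\ell'$. For each cube which meets the projection of $A_i$, choose a point of $A_i$ above it. In the translate of $W_i$ through this point, take the tile lying above the concentric cube of side $(1-\tau)\ell'$. Chords within and between the tiles arising from $A_i$ make an angle at most $C\tau$ with $W_i$. So they avoid $Y(\xi_i,\beta)$ if $\tau$ is small. Every other chord from these tiles, in the $\Z^k$-periodic union of all the tiles, is within $C\ell'$ of a chord of $F$ from $A_i$ whose length is bounded below independently of $\ell'$. So it avoids $Y(\xi_i,\beta)$ if $\ell'$ is small. For small $\ell'$ the tiles are disjoint and lie in $(0,1)^k\times(-1,1)^n$. They thus form a pattern, whose area is at least $(1-\tau)^k(1+\tau^2)^{-k}\lambda''>\lambda$.
\end{proof}

\subsection{The area of exposed sets}

In this section we prove Theorem \ref{thm:Lambda}. Points of $\R^d$ are written as $(u,z)\in\R^k\times\R^n$. For a $k\times n$ matrix $B$ with entries in $[0,1]$, let $V_B=\{(Bz,z):z\in\R^n\}$. The linear map $(u,z)\mapsto u-Bz$ has kernel $V_B$ and norm at most $C$. Hence, for $0<g\le1$,
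\begin{equation}\label{eq:VB}
 |u-Bz|\ge g|z|\quad\Longrightarrow\quad\dist((u,z),V_B)\ge cg|(u,z)|.
\end{equation}

The constructions rest on a variant of the classical Venetian blind construction; see for example \cite{Falconer}. Consider a finite family of disjoint closed segments in the plane, and suppose that the displacement vector of each has been written as $v=v'+v''$. A \emph{zigzag step} replaces each segment by a polygonal line with the same endpoints, whose $2I$ edges are alternately $v'/I$ and $v''/I$, and then shortens the edges slightly to make them disjoint. A chord within one polygonal line is, up to sign, a non-negative combination of $v'$ and $v''$. If $I$ is large, a chord between two different lines is close in direction to a chord between the original segments.

Starting from one segment, perform finitely many steps, each much finer than the previous one. The outcome is as close to the initial segment as we wish, and the shortenings cost as little length as we wish. Moreover,
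\begin{equation}\label{eq:ancestry}
\parbox{0.85\textwidth}{every chord from a point $x$ is, up to sign and an arbitrarily small error in direction, a non-negative combination of the vectors $v',v''$ used in the ancestry of $x$.}
\end{equation}
We ignore the loss of length from now on. Note also that, by rescaling, exposed sets lying in arbitrarily small neighbourhoods of $[0,1]^k\times\{0\}$ give lower bounds for $\Lambda$.

\begin{lemma}\label{lem:plane}
If $d=2$ and $0<\alpha\le1/\sqrt2$, then $\Lambda(\alpha)=2/\alpha^2$.
\end{lemma}

\begin{proof}
Write $\alpha=\sin\psi$ with $0<\psi\le\pi/4$, and let $e(\phi)=(\cos\phi,\sin\phi)$. The set $\{y:\dist(y,V)<\alpha|y|\}$ consists of two opposite open sectors of angle $2\psi$. The set $\{y:y\cdot\theta\ge\alpha|y|\}$ is a closed sector of angle $\pi-2\psi$, so it meets at most one of them. Thus $Y(\xi,\alpha)$ always contains an open sector of angle $2\psi$.

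For the upper bound we argue as in Crofton's formula. Let $E\subset[0,1]\times[-h,h]$ be compact and $\alpha$-exposed. Let $E_\phi$ be the set of $x\in E$ such that the open ray from $x$ in the direction $e(\phi)$ misses $E$. The projection along $e(\phi)$ is injective on $E_\phi$. Denoting by $\vartheta(x)$ the angle of the approximate tangent of $E$, we get from the area formula that
\[
 \int_{E_\phi}|\sin(\phi-\vartheta(x))|\,\mathrm{d}\HH^1(x)\le|\sin\phi|+2h.
\]
For each $x\in E$, the set $\{\phi:x\in E_\phi\}$ contains an open arc of length $2\psi$. For almost every $x$ this arc contains neither $\vartheta(x)$ nor $\vartheta(x)+\pi$, since both are limits of directions of chords from $x$. The integral of $|\sin(\phi-\vartheta(x))|$ over the arc is then at least $1-\cos2\psi=2\alpha^2$. Integrating over $\phi\in[0,2\pi)$ yields $2\alpha^2\HH^1(E)\le4+4\pi h$. Hence $\Lambda(\alpha)\le2/\alpha^2$.

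For the lower bound, fix $0<a<\pi-2\psi$ and a large integer $J$, and put $\omega=a/J$. At stage $j\in\{1,\ldots,J\}$, every segment will carry an interval of angles of length $j\omega$, and its own angle will be an endpoint of this interval. At stage $1$ we have the horizontal unit segment with the interval $[0,\omega]$. If a segment carries $[\phi,\phi+j\omega]$ and has angle $\phi+j\omega$, we perform a zigzag step according to the identity
\[
 e(\phi+j\omega)=\frac{\sin j\omega}{\sin(j+1)\omega}\,e(\phi+(j+1)\omega)+\frac{\sin\omega}{\sin(j+1)\omega}\,e(\phi),
\]
and give the new segments the interval $[\phi,\phi+(j+1)\omega]$. Segments of angle $\phi$ are treated symmetrically. The length is multiplied by
\[
 \frac{\sin j\omega+\sin\omega}{\sin(j+1)\omega}=\frac{\cos((j-1)\omega/2)}{\cos((j+1)\omega/2)}.
\]
The product telescopes, and the total length at stage $J$ is
\[
 \frac{\cos(\omega/2)}{\cos((a-\omega)/2)\cos(a/2)}.
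\]
This tends to $\alpha^{-2}$ as $J\to\infty$ and $a\uparrow\pi-2\psi$.

For a point $x$ of a final segment, let $V$ be the line perpendicular to the bisector of its interval. By \eqref{eq:ancestry}, all chords from $x$ avoid both sectors of angle $2\psi$ around $V$. As the interval contains $0$, one of these sectors lies in the upper half-plane and the other in the lower one.

Now take two translates of the construction, one just above and one just below the horizontal axis. For $x$ in the upper copy, let $\theta$ be the downward unit vector of $V$. Since $\cos\psi\ge\alpha$, the cone $Y((V,\theta),\alpha)$ is the upper sector, so it contains no chord from $x$ to either copy. The lower copy is treated symmetrically. Hence $\Lambda(\alpha)\ge2/\alpha^2$.
\end{proof}

In higher dimensions we use an affine version of this construction as a building block.

\begin{lemma}\label{lem:block}
Let $N\ge2$ be an integer. In every neighbourhood of a horizontal segment $S\subset\R^2$ there is a finite family of disjoint horizontal segments, of total length at least $N\HH^1(S)/3$, with the following property. Each segment has a label $b\in[0,1]$ such that $|u-bz|\ge|z|/(3N)$ for all chords $(u,z)$ of the family from points of that segment.
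\end{lemma}

\begin{proof}
We may assume that $S$ has length $1$. Identify a vector $(u,z)$ with the affine function $t\mapsto u-tz$, so that horizontal vectors are constant functions. Let $f_i^+(t)=t-i/N$ and $f_j^-(t)=j/N-t$. Every segment will carry an interval $[i/N,j/N]$, of \emph{width} $w=j-i$, and its vector will be a positive multiple of $f_i^+$ or of $f_j^-$.

The first zigzag step uses $1=f_0^++f_N^-$. It produces segments with the interval $[0,1]$ whose vertical extents add up to $2$. While $w\ge3$, we use
\[
 f_i^+=\frac{w}{w-1}f_{i+1}^++\frac1{w-1}f_j^-
\]
and give the new segments the interval $[(i+1)/N,j/N]$. Multiples of $f_j^-$ are treated symmetrically. Each step lowers the width by one and multiplies the total vertical extent by $(w+1)/(w-1)$. When $w=2$, the total vertical extent is therefore $N(N+1)/3$.

In the last step we use $f_i^+=f_{i+1}^++1/N$, or its mirror image, and shrink the interval in the same way. We keep only the horizontal segments. Their total length is $(N+1)/3$. Each of them carries an interval of length $1/N$, on which all the functions used in its ancestry are non-negative. Let $b$ be the midpoint of this interval. A function $u-tz$ which has constant sign on the interval satisfies $|u-bz|\ge|z|/(2N)$, and the claim follows from \eqref{eq:ancestry}.
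\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lambda}]
The planar formula is Lemma \ref{lem:plane}, and the upper bound follows from Lemma \ref{lem:crude}. The graph over $[0,1]^k$ of the map $u\mapsto(\sqrt{\alpha^{-2}-1}\,\dist(u_1,h\Z),0,\ldots,0)$ is $\alpha$-exposed, with $V=\{0\}\times\R^n$, and has area $1/\alpha$. Letting $h\downarrow0$ gives $\Lambda(\alpha)\ge1/\alpha$.

It remains to show that $\Lambda(\alpha)\ge c\alpha^{-\gamma}$, and for this we may assume that $\alpha$ is small. Let $N=\lfloor c_1/\alpha\rfloor$, where $c_1=c_1(d)$ is small. We perform three groups of operations, each operation being much finer than the preceding ones.

First, let $Z\subset S^{n-1}$ be a $C_3\alpha$-separated set with at least $c\alpha^{-(n-1)}$ points, where $C_3=C_3(d)$ is large. Start with the horizontal cubes $[0,1]^k\times\{hv\}$, $v\in Z$, for a small $h$.

Second, go through the $kn$ pairs $(i,j)\in\{1,\ldots,k\}\times\{1,\ldots,n\}$ in some order. At the stage $(i,j)$, apply Lemma \ref{lem:block} in the $(u_i,z_j)$-plane to the $i$th side of each horizontal box, keeping the other sides unchanged. Record the label of a new box as $B_{ij}$. A chord $(u,z)$ from a new box, within the family replacing one old box, has all coordinates of $z$ other than $z_j$ equal to zero. Thus
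\[
 |u-Bz|\ge|u_i-B_{ij}z_j|\ge|z|/(3N),
\]
whatever the other entries of $B$ are. After these stages, every box carries a full matrix $B$, and the area has been multiplied by at least $(N/3)^{kn}$.

Third, let $\kappa=\min\{k,n\}$ and, for a very small $h'$, define $F\colon\R^k\to\R^n$ by
\[
 F(u)=N(\dist(u_1,h'\Z),\ldots,\dist(u_\kappa,h'\Z),0,\ldots,0).
\]
Replace a box with matrix $B$ by its image under $(u,z)\mapsto(u+BF(u),z+F(u))$. This multiplies the area by at least $cN^\kappa$. Since $F$ is $N$-Lipschitz, chords within the image satisfy $|u-Bz|\ge|z|/N$.

The final set has area at least $c\alpha^{-(n-1)-kn-\kappa}=c\alpha^{-\gamma}$. Let $x$ be one of its points, with parameters $v$ and $B$, and put $\xi(x)=(V_B,(0,-v))$. Consider a chord $y=(u,z)$ from $x$ to a point with parameter $v'$.

If $v'=v$, look at the stage at which the two points were separated, or at the last stage if they never were. We find that $|u-Bz|\ge|z|/(4N)$. By \eqref{eq:VB} and the choice of $N$, this gives $\dist(y,V_B)\ge\alpha|y|$.

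If $v'\ne v$, then $z$ is as close as we wish to $h(v'-v)$. Since $-v\cdot(v'-v)=|v'-v|^2/2$, we get $-v\cdot z\ge C_3\alpha|z|/3$. If in addition $\dist(y,V_B)<\alpha|y|$, then $|y|\le C|z|$, and hence $y\cdot(0,-v)\ge\alpha|y|$ by the choice of $C_3$.

In either case $y\notin Y(\xi(x),\alpha)$, so the final set is $\alpha$-exposed.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $L\ge C_0\log(2/\alpha)$, then \eqref{eq:uniform-lower} follows from \eqref{eq:p-lower} in case (a). Otherwise its right-hand side is negative, provided that $C\ge C_0$.

To prove \eqref{eq:uniform-upper}, let $N\ge2$ be an integer and consider the tiles
\[
 \{j/N\}\times[0,\tfrac12]^k\times\{0\}^{n-1},\qquad j=0,\ldots,N-1.
\]
A chord $(u,z)$ of their $\Z^k$-periodic union has $u_1\in N^{-1}\Z$ and $|z|=|z_1|\le\frac12$. Therefore $|u_1-z_1/(2N)|\ge|z|/(2N)$. By \eqref{eq:VB}, applied to the matrix whose only non-zero entry is $B_{11}=1/(2N)$, the tiles form a $(c/N,1/N)$-pattern of area $2^{-k}N$.

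Taking $N$ comparable to $1/\alpha$, we obtain a $(3\alpha/2,\alpha)$-pattern of area at least $\alpha^{-1/2}$ for all $\alpha$ below some $\alpha_0(d)$. For $\alpha_0\le\alpha\le\frac12$, we use a fixed $(\frac34,\rho)$-pattern of area larger than $1$. It exists by Lemma \ref{lem:pattern}, since $\Lambda(\frac45)\ge\frac54$. In both cases, \eqref{eq:sigma} gives $\sigma-k\ge c\log(1/\alpha)/L$ when $\eps\le\alpha$, and \eqref{eq:p-upper} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
The inequality $\ge$ follows from \eqref{eq:p-lower} in case (b), on letting $\lambda_1\downarrow\Lambda(\alpha-)$. For the other inequality, let $1<\lambda<\Lambda(\alpha+)$. By Lemma \ref{lem:pattern}, there is a $(\beta,\rho)$-pattern of area larger than $\lambda$ for some $\beta>\alpha$ and $\rho>0$. Proposition \ref{prop:example} then applies with
\begin{equation}\label{eq:sigma-asymptotic}
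 \sigma\ge k+\frac{k\log\lambda}{L+O(1)}.
\end{equation}
Insert this in \eqref{eq:p-upper} and let $\lambda\uparrow\Lambda(\alpha+)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constant}]
If $p(s,\alpha,\eps)>0$, then $\eps_*(s,\alpha)\ge\eps$. The first claim thus follows from \eqref{eq:uniform-lower}.

For the second, let $\lambda'>1$ and put $\eps=(\lambda')^{-k/(s-k)}$, so that $s-k=(k\log\lambda')/L$. If $\lambda'>\Lambda(\alpha-)$, choose $\Lambda(\alpha-)<\lambda_1<\lambda'$. Then \eqref{eq:p-lower} shows that $p(s,\alpha,\eps)>0$ for $s$ close to $k$, and hence $\eps_*(s,\alpha)\ge\eps$. If $\lambda'<\Lambda(\alpha+)$, use \eqref{eq:sigma-asymptotic} with $\lambda'<\lambda<\Lambda(\alpha+)$. For $s$ close to $k$, the measure $\mu_0$ of Proposition \ref{prop:example} then has dimension at least $s$, and hence $\eps_*(s,\alpha)\le\eps$.
\end{proof}

\end{document}
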